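\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
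\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}

\title[Twisted linear periods on standard modules]
{Uniqueness of twisted linear periods\\
on standard modules over local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Let $D$ be a central division algebra over a local field of any
characteristic. We show that a standard module of $\GL_{p+q}(D)$ carries,
up to scalars, at most one linear form transforming under a given character
of $\GL_p(D)\times\GL_q(D)$. In particular, this holds for every
irreducible representation. We obtain the same bound for twisted Shalika
periods and for periods of Prasad--Takloo-Bighash type.
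\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $F$ be a local field of any characteristic, and let $D$ be a central
division algebra of dimension $d^2$ over $F$. Write $G_n=\GL_n(D)$ and
$\nu(g)=|\Nrd g|_F^d$. Given $p,q\geq1$, we study the groups
\[
 G=G_{p+q},\qquad H=G_p\times G_q,
\]
with $H$ the block diagonal Levi subgroup. Representations are complex and
smooth. For Archimedean $F$, admissible representations are taken in the
Casselman--Wallach category \cite{BK}, and linear forms are continuous.
A \emph{standard module} of $G_n$ is a normalized induced representation
\begin{equation}\label{eq:standard}
 \lambda=\sigma_1\times\cdots\times\sigma_t,\qquad
 \sigma_i=\tau_i\nu^{s_i},\qquad s_1>\cdots>s_t,
\end{equation}
where $\tau_i$ is an irreducible tempered representation of $G_{n_i}$ and
$s_i\in\R$. We call the $s_i$ the \emph{exponents} of $\lambda$, and put
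$\max\lambda=s_1$, $\min\lambda=s_t$. By the Langlands classification,
each irreducible admissible representation is a quotient of a standard
module.

\begin{theorem}\label{thm:main}
Let $\eta$ be any character of $H$. Then
\begin{equation}\label{eq:main}
 \dim\Hom_H(\lambda,\eta)\leq1
\end{equation}
for every standard module $\lambda$ of $G$. Consequently,
$\dim\Hom_H(\pi,\eta)\leq1$ for every irreducible admissible
representation $\pi$ of $G$.
\end{theorem}

The order of the exponents matters. The representation
$\nu^{-1/2}\times\nu^{1/2}=C^\infty(\mathbb P^1(F))$ of $\GL_2(F)$ has two
independent $H$-invariant forms, namely evaluation at $0$ and at $\infty$.

The earlier results recalled here concern irreducible representations in
characteristic zero. For $D=F$, the case $\eta=1$ is due to Jacquet and
Rallis \cite{JR} and to Aizenbud and Gourevitch \cite{AG}, and Chen and Sun
\cite{CS} treated $p=q$ outside a countable set of characters. For general
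$D$ and $\eta=1$, the paper \cite{ALMSY} covers $|p-q|\leq1$, as well as
unitary representations. Its authors note that multiplicity one for
standard modules was not known to them. The problem for arbitrary $D$ and
$\eta$ was formulated by Lu \cite{Lu26}. Li and Xiao \cite{LX} solved it
for Archimedean $F$, and Li, Lu, and Xiao \cite{LLX} solved it for
$p$-adic $F$ and $d\leq2$. Sharma \cite{Sharma} then treated every $d$ when
$p=1$ and $\eta$ is given by real powers of $\nu$.

Theorem~\ref{thm:main} removes the restrictions on $d$, on the block sizes,
and on the characteristic of $F$. It also passes from irreducible
representations to standard modules, and in this way strengthens \cite{LX}
and \cite{LLX} in their own settings. Our Archimedean proof uses
\cite[Theorem~1.1]{LX} for tempered representations with $p=q$. The
non-Archimedean proof uses no earlier uniqueness theorem for periods.

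\subsection{Reduction to quadratic algebras}\label{subsec:reduction}
The proofs in \cite{LX,LLX} rest on the (conjugate) transpose, which does
not exist for $d\geq3$. We use inversion instead, and apply it to a second
family of periods.

Let $E$ be a quadratic field extension of $F$, or the algebra of dual
numbers $F[\eps]/(\eps^2)$. Write $x\mapsto\bar x=\operatorname{tr}(x)-x$
for its conjugation. Embed $E$ in $\Mat_n(D)$ so that $D^n$ is free over
$E$. Let $H_E\subset G_n$ be the centralizer of $E$, and let
$\N_E:H_E\to E^\times$ be the reduced norm over $E$. For a character $\chi$
of $E^\times$, we also write $\chi$ for $\chi\circ\N_E$, and we put
$\omega=\chi|_{F^\times}$. In the case of dual numbers we always assume that
$\psi(b)=\chi(1+b\eps)$ is a nontrivial unitary character of $F$. Then
$n=2q$ is even, and $(H_E,\chi)$ is the Shalika subgroup $S_q$ with the
character
\[
 \omega\otimes\psi:\
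 \begin{pmatrix}h&0\\0&h\end{pmatrix}
 \begin{pmatrix}I_q&b\\0&I_q\end{pmatrix}
 \longmapsto\omega(\Nrd h)\,\psi(\Trd b).
\]
If $E$ is a field, $(G_n,H_E)$ is a pair of Prasad--Takloo-Bighash type.

\begin{theorem}\label{thm:quadratic}
For all such $E$ and $\chi$, and every standard module $\lambda$ of $G_n$,
\[
 \dim\Hom_{H_E}(\lambda,\chi)\leq1.
\]
\end{theorem}

For irreducible representations, cases of Theorem~\ref{thm:quadratic} were
proved in \cite{JR,Nien,CS,BW,ALMSY} for Shalika periods and in
\cite{Guo,BM,Lu23} for fields. When $E/F=\C/\R$, and only then, we use
\cite{Lu23} for the tempered case.

The two families of periods are linked as follows. Let $\one_k$ be the
trivial representation of $G_k$.

\begin{theorem}\label{thm:comparison}
Suppose that $k=q-p\geq0$. Let $\lambda_+,\lambda_-$ be standard modules
such that $\lambda_+\times\lambda_-$ is a representation of $G_{p+q}$ and
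\begin{equation}\label{eq:range}
 \min\lambda_+>-\tfrac{k+1}2,\qquad \max\lambda_-<\tfrac{k+1}2.
\end{equation}
Then, for every character $\omega$ of $F^\times$,
\[
 \Hom_H(\lambda_+\times\lambda_-,1\boxtimes\omega)\simeq
 \Hom_{S_q}(\lambda_+\times\one_k\times\lambda_-,\omega\otimes\psi).
\]
\end{theorem}

Every standard module can be written as $\lambda_+\times\lambda_-$ subject
to \eqref{eq:range}. For $p=q$, Theorem~\ref{thm:comparison} therefore
extends Geng's Archimedean comparison \cite{Geng} from generic
representations to standard modules.

The tempered case of Theorem~\ref{thm:quadratic} comes from a symmetry of
distributions. Choose $u\in G_n$ with $uxu^{-1}=\bar x$ for $x\in E$. For
$f\in C_c^\infty(G_n)$, define $f^\dagger$ by
\[
 f^\dagger(\theta(g))=\omega(\Nrd g)f(g),\qquad \theta(g)=ug^{-1}u^{-1}.
\]

\begin{theorem}\label{thm:distributions}
Suppose that $F$ is non-Archimedean and $\chi$ is unitary. Let $T$ be a
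distribution on $G_n$ such that
\begin{equation}\label{eq:equivariance}
 T\bigl(f(h_1^{-1}\,\cdot\,h_2^{-1})\bigr)=\chi(h_1h_2)T(f)
 \qquad(h_1,h_2\in H_E).
\end{equation}
Then $T(f^\dagger)=T(f)$ for all $f\in C_c^\infty(G_n)$.
\end{theorem}

\subsection{Organization}\label{subsec:organization}
The logical structure is
\[
 \text{Theorem~\ref{thm:main}}\Longleftarrow
 \text{Theorem~\ref{thm:quadratic}}+\text{Theorem~\ref{thm:comparison}},
 \quad
 \text{Theorem~\ref{thm:quadratic}}\Longleftarrow
 \text{Theorem~\ref{thm:reduction}}+\text{Proposition~\ref{prop:tempered}}.
\]
Section~\ref{sec:exponents} gives a vanishing test for orbits, modelled on
Langlands' estimate for the exponents of a standard module.
Section~\ref{sec:pairs} proves Theorem~\ref{thm:distributions}. Inversion
was used for untwisted periods in \cite{JR,Guo,BM}, and Shalika double
cosets were analysed for $d\leq2$ in \cite{Nien}.
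Section~\ref{sec:reduction} reduces Theorem~\ref{thm:quadratic} to tempered
representations. Related orbit analyses give necessary conditions for
distinction in \cite{Suzuki,ALMSY,Geng}. Section~\ref{sec:theta} proves
Theorem~\ref{thm:comparison}. It combines Gan's transfer of periods under
the theta correspondence \cite{Gan}, the mixed model behind the Kudla
filtration \cite{Minguez}, and the zeta integrals used in \cite{FSX,CLLTZ}
to compute theta lifts of irreducible representations.
Section~\ref{sec:conclusion} proves Theorems~\ref{thm:quadratic}
and~\ref{thm:main}.

\subsection{Conventions}
A \emph{space} is a finite-dimensional right $D$-vector space. Dimensions
of spaces and maps between them are taken over $D$. For $z\in F^\times$ we
put $\nu(z)=|z|_F^{d^2}$. Every character of $G_n$ has the form
$\omega\circ\Nrd$, and is denoted by $\omega$. For an algebraic group $R$,
we put $\delta_R=|\det\operatorname{Ad}|_F$. The trivial representation of
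$G_0$ is a standard module, with $\min=+\infty$, $\max=-\infty$, and
$0\cdot\infty=0$.

For Archimedean $F$, all representations are Fr\'echet of moderate growth,
tensor products are completed, coinvariants are Hausdorff, and $\cS$ denotes
Schwartz functions. For non-Archimedean $F$, we put $\cS=C_c^\infty$.

\emph{Transposition} means the isomorphism $g\mapsto{}^tg^{-1}$ from
$\GL(V)$ to the general linear group of the $D^{\mathrm{op}}$-space $V^*$.
It carries standard modules to standard modules, reversing the order of
the blocks and changing the signs of the exponents.

\section{Exponents and orbits}\label{sec:exponents}

\subsection{Matrix coefficients}
Let $K$ be the standard maximal compact subgroup of $G_n$, and let $B$ be
the upper triangular subgroup. For $\mathbf s\in\R^n$, put
\[
 f_{\mathbf s}(b\kappa)=\delta_B(b)^{1/2}\prod_j\nu(b_{jj})^{\mathbf s_j},
 \qquad
 \Xi_{\mathbf s}(g)=\int_Kf_{\mathbf s}(\kappa g)\,d\kappa.
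\]
Then $\Xi_0$ is Harish-Chandra's function, and
$\Xi_{\mathbf s}(g^{-1})=\Xi_{-\mathbf s}(g)$. Smooth matrix coefficients of
a tempered representation are bounded by a multiple of $\Xi_0$ \cite{CHH}.
For Archimedean $F$, the constant may be taken to be a product of
continuous seminorms of the two vectors \cite{Sun}. Insert this bound in
the integral over $K$ that pairs $\lambda$ with $\lambda^\vee$. For
$\lambda$ as in \eqref{eq:standard} we obtain
\begin{equation}\label{eq:coefficient}
 |\langle\lambda(g)v,v^\vee\rangle|\leq C(v,v^\vee)\,\Xi_{\mathbf s}(g),
\end{equation}
with a constant of the same kind, where $\mathbf s$ lists each $s_i$ with
multiplicity $n_i$. The same holds for products of groups $G_n$.

\begin{lemma}\label{lem:Xi}
\textup{(a)} For $0\leq a\leq n$ there is $C>0$ such that, for
$0<|z|_F\leq1$,
\[
 \Xi_{\mathbf s}\bigl(\diag(zI_a,I_{n-a})\bigr)\leq
 C\,\nu(z)^{a(n-a)/2+a\min\mathbf s}\,(1-\log\nu(z))^C.
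\]

\textup{(b)} Let $\phi$ be the characteristic function of a ball about $0$
in $\Mat_n(D)$ if $F$ is non-Archimedean, and let $\phi(g)=(1+\|g\|)^{-N}$
with $N$ large otherwise. If $c+\min\mathbf s>(n-1)/2$, then
$\phi\,\Xi_{\mathbf s}\,\nu^c$ is integrable on $G_n$.
\end{lemma}
\begin{proof}
(a) Write $\kappa\diag(zI_a,I_{n-a})=b\kappa'$. The operator norm of $b$ is
at most one, so $\nu(b_{jj})\leq1$. Also $\prod_j\nu(b_{jj})=\nu(z)^a$.
Hence $\prod_j\nu(b_{jj})^{\mathbf s_j}\leq\nu(z)^{a\min\mathbf s}$. This
reduces (a) to $\mathbf s=0$, which is Harish-Chandra's estimate.

(b) Since $\phi$ is bi-$K$-invariant, the Iwasawa decomposition turns the
integral into
\[
 \int_B\phi(b)\prod_j\nu(b_{jj})^{c+\mathbf s_j-(n-1)/2}\,d^\times b_{jj}
 \prod_{i<j}db_{ij}.
\]
All the exponents are positive, so this converges.
\end{proof}

For $1\leq i\leq m$, let $X_i=A_i\oplus A_i'$ be a space, with
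$\dim A_i=a_i$ and $\dim A_i'=a_i'$, and let $\lambda_i$ be a standard
module of $\GL(X_i)$. Let $\rho_0(z)\in\prod_i\GL(X_i)$ act by $z$ on each
$A_i$ and trivially on each $A_i'$. Put
$U_0=\prod_i(1+\Hom(A_i',A_i))$.

\begin{lemma}\label{lem:exponent}
Let $\ell\neq0$ be a $U_0$-invariant form on $\pi=\bigotimes_i\lambda_i$.
Suppose that $\ell\circ\pi(\rho_0(z))=\xi(z)\ell$, where
$|\xi(z)|=\nu(z)^c$. Then
\begin{equation}\label{eq:exponent}
 c\geq\sum_ia_i\bigl(\tfrac12a_i'+\min\lambda_i\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be the centralizer of $\rho_0$, and let $\overline U_0$ be opposite
to $U_0$. Choose $v$ with $\ell(v)=1$. Choose a nonnegative test function
$f$ of integral one, supported in a small neighbourhood of $1$ in
$U_0M\overline U_0$. Then $v^\vee=\ell\circ\pi(f)$ lies in $\pi^\vee$.
Writing $g=u_0m\bar u$, we have
\[
 \langle\pi(\rho_0(z))v,v^\vee\rangle
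 =\xi(z)\int f(g)\,
 \ell\bigl(\pi(m\,\rho_0(z)^{-1}\bar u\rho_0(z))v\bigr)\,dg.
\]
As $z\to0$, the integral tends to $\int f(g)\ell(\pi(m)v)\,dg$, which is
nonzero if the neighbourhood is small enough. Now compare with
\eqref{eq:coefficient} and Lemma~\ref{lem:Xi}(a).
\end{proof}

\subsection{A vanishing test}
Let $R$ be the unit group of a finite-dimensional $F$-algebra $\fr$.
Suppose that $R$ acts algebraically, with finitely many orbits, on a
Grassmannian or a vector space $Y$. Suppose also that each stabilizer $R_o$
is the unit group of a subalgebra $\fr_o$, and that the orbit has tangent
space $T_o=\fr/\fr_o\subset T_oY$. This will be the case in all our
applications. Put
\[
 \delta_o=\delta_{R_o}\delta_R^{-1}=|\det(\,\cdot\,;T_o)|_F^{-1}.
\]
Let $\cN_o$ be the complexified real dual of $T_oY/T_o$ if $F$ is
Archimedean, and let $\cN_o=0$ otherwise. For an equivariant bundle $\cE$
on $Y$, possibly of infinite rank, set
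\[
 \cD_l(o)=\Hom_{R_o}(\cE_o\otimes\Sym^l\cN_o,\delta_o),\qquad l\geq0.
\]
We use Bruhat's method in the following form; see
\cite[\S5.2.3]{Warner}, \cite[\S8]{ChenSun}, and \cite[\S\S1--2]{BZ}.

\begin{lemma}\label{lem:Bruhat}
Let $Y^\circ\subset Y$ be open and $R$-stable. If $\cD_l(o)=0$ for all
$o\notin Y^\circ$ and all $l$, then an $R$-invariant form on
$C_c^\infty(Y,\cE)$ is determined by its restriction to
$C_c^\infty(Y^\circ,\cE)$. If $Y^\circ$ is the orbit of a point $o$, the
invariant forms on $C_c^\infty(Y^\circ,\cE)$ embed in $\cD_0(o)$.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $\rho:F^\times\to R_o$ be an algebraic homomorphism, and let
$U=1+\mathfrak u$, where $\mathfrak u\subset\fr_o$ is a subspace of square
zero and $\rho$-weight one. Assume the following.
\begin{enumerate}
\item $\cE_o=\mu\otimes\lambda_1\otimes\cdots\otimes\lambda_m\otimes C$,
where $\mu$ is a character trivial on $U$, and $\rho$ and $U$ act trivially
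on $C$.
\item On $\bigotimes_i\lambda_i$, the element $\rho(z)$ acts as $\rho_0(z)$,
and $U$ acts through a surjection onto $U_0$.
\item The positive $\rho$-weight spaces of $T_oY$ lie in $T_o$.
\end{enumerate}
Define $c$ by $|\delta_o\mu^{-1}|(\rho(z))=\nu(z)^c$. If some $\cD_l(o)$ is
nonzero, then \eqref{eq:exponent} holds.
\end{lemma}
\begin{proof}
By (3), the weights of $\Sym^l\cN_o$ are nonnegative. Filter this space by
weight. The group $U$ acts trivially on the graded pieces, and a nonzero
element of $\cD_l(o)$ induces a nonzero form for one of them. Fix a suitable
$\rho$-eigenvector in that piece and a suitable vector in $C$. We obtain a
form as in Lemma~\ref{lem:exponent}, whose exponent is at most $c$.
\end{proof}

\section{Pairs of quadratic structures}\label{sec:pairs}

\subsection{Free $E$-spaces}\label{subsec:free}
Write $E=F[e]$, with $e=\eps$ for dual numbers. An \emph{$E$-space} is a
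space with a commuting action of $E$. It is \emph{free} if it is free over
$E$; for dual numbers this means $\ker e=\im e$. The algebra
$E\otimes_FD^{\mathrm{op}}$ is either simple or equal to
$D^{\mathrm{op}}[\eps]/(\eps^2)$. Hence free $E$-spaces are both projective
and injective, and are classified by their dimensions. If two terms of a
short exact sequence are free, so is the third. For free $X,X'$,
\begin{equation}\label{eq:half}
 \dim_F\Hom_E(X,X')=\tfrac12d^2\dim X\dim X'.
\end{equation}

Let $H(V)$ be the automorphism group of a free $E$-space $V$. It is
unimodular. After splitting $D$, the norm $\N_E$ becomes a determinant over
$E$. Thus it is multiplicative along filtrations with free quotients, and
\begin{equation}\label{eq:norms}
 \N_E(h)\overline{\N_E(h)}=\Nrd h,\qquad
 \N_E(uhu^{-1})=\overline{\N_E(h)},\qquad
 \N_E(1\otimes g)=\Nrd g.
\end{equation}
Here $u$ is conjugate-linear, and in the last formula $g\in\GL(W)$ acts on
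$E\otimes_FW$.

Suppose that $E$ is the algebra of dual numbers. Let $w=ev$, and let
$\phi:V\to D$ be a linear form vanishing on $\ker e$. The map
$w\phi:x\mapsto w\phi(x)$ commutes with $e$ and has square zero, and
\begin{equation}\label{eq:rank-one}
 \chi(1+w\phi)=\psi(\Trd\phi(v)).
\end{equation}

\subsection{Relevant pairs}
Let $\Lambda$ be the $F$-algebra generated by $e_1,e_2$, subject only to the
condition that each satisfies the quadratic equation of $e$. Put
$\Delta=e_1-e_2$. Expanding both sides gives
\begin{equation}\label{eq:Delta}
 \Delta e_1=\bar e_2\Delta,\qquad \Delta e_2=\bar e_1\Delta.
\end{equation}
In particular $\Lambda\Delta=\Delta\Lambda$ and
$\Lambda=F[e_1]+\Delta\Lambda$.

A \emph{pair} is a space with a commuting action of $\Lambda$ that is free
for each of its two $E$-structures. Write $\N_i$ and $\chi_i=\chi\circ\N_i$
for the norm and the character attached to $e_i$. A pair is
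\emph{relevant} if $\chi_1=\chi_2$ on its automorphism group. By
\eqref{eq:Delta}, the kernels and images of powers of $\Delta$ are
$\Lambda$-stable. The two $E$-structures agree on $\ker\Delta$.

\begin{lemma}\label{lem:relevant}
If $V$ is a relevant pair, then $L=\ker\Delta$ is free and $V/L$ is a
relevant pair.
\end{lemma}
\begin{proof}
Freeness needs proof only for dual numbers. Let $w\in L$ be killed by
$e_1$, and hence by $e_2$. Write $w=e_1v_1=e_2v_2$. If $\phi$ vanishes on
$\ker e_1+\ker e_2$, then $1+w\phi$ is an automorphism of the pair. By
\eqref{eq:rank-one}, $\psi(\Trd\phi(v_1-v_2))=1$ for all such $\phi$. Hence
$v_1-v_2=k_1-k_2$ with $k_i\in\ker e_i$. The vector $v=v_1-k_1=v_2-k_2$
satisfies $e_1v=e_2v=w$, so $v\in L$. Thus $L$ is free, and $V/L$ is a pair.

We next lift endomorphisms of the pair $V/L$ to $V$. As an $E$-space for
$e_1$, we have $V\simeq L\oplus V/L$. So a given endomorphism has a lift $X$
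that preserves $L$ and commutes with $e_1$. The map $C=X\Delta-\Delta X$
kills $L$ and takes values in $L$. Therefore $C=Z\Delta$ for some
$Z:\Delta V\to L$. From $Xe_2=e_2X-C$, $\Delta C=0$, and \eqref{eq:Delta},
we get
\[
 Ce_2=X\bar e_1\Delta-\Delta e_2X=\bar e_1C.
\]
It follows that $Z\bar e_1\Delta=\bar e_1Z\Delta$, so $Z$ commutes with
$e_1$. Since $L$ is injective, $Z$ extends to a map $V\to L$ commuting with
$e_1$. Then $X-Z$ commutes with $e_1$ and $\Delta$, and is the desired lift.

A surjection of finite-dimensional algebras is surjective on units. Hence
each automorphism of $V/L$ lifts to an automorphism $h$ of $V$. Now
$\chi_i(h)=\chi_i(h|_L)\chi_i(h|_{V/L})$, and $\chi_1=\chi_2$ on $L$. So
$V/L$ is relevant.
\end{proof}

\begin{proposition}\label{prop:swap}
For every relevant pair $V$, there are $g,y\in\GL(V)$ such that
\[
 ge_1g^{-1}=e_2,\qquad ye_1y^{-1}=\bar e_2,\qquad ye_2y^{-1}=\bar e_1,
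 \qquad \N_1(ygy^{-1}g)=\Nrd g.
\]
\end{proposition}
\begin{proof}
The first three conditions imply that $ygy^{-1}g$ commutes with $e_1$, so
the fourth makes sense. The Fitting decomposition of $\Delta$ splits $V$
into two relevant pairs. We may therefore assume that $\Delta$ is
invertible or nilpotent.

\emph{The invertible case.}
Take any $g$ with $ge_1g^{-1}=e_2$, and take $y=\Delta$. By
\eqref{eq:Delta}, only the norm identity remains. Give $V$ its first
$E$-structure, let $\overline V$ be the conjugate $E$-space, and let $E$ act
on $E\otimes_FV$ through the first factor. There is a split exact sequence
of free $E$-spaces
\[
 0\longrightarrow\overline V\xrightarrow{\ j\ }E\otimes_FV
 \xrightarrow{\ m\ }V\longrightarrow0,\qquad
 j(v)=1\otimes e_1v-e\otimes v,\quad m(x\otimes v)=xv.
\]
The lower left blocks of $1\otimes g$ and of its inverse are
\[
 \gamma=m(1\otimes g)j=-\Delta g,\qquad
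 \gamma'=m(1\otimes g^{-1})j=g^{-1}\Delta.
\]
Since $\gamma$ is invertible, row and column operations give
\[
 1\otimes g=\begin{pmatrix}1&*\\0&1\end{pmatrix}
 \begin{pmatrix}0&\beta\\\gamma&0\end{pmatrix}
 \begin{pmatrix}1&*\\0&1\end{pmatrix}.
\]
Inverting this product shows that $\gamma'=\beta^{-1}$. By \eqref{eq:norms},
\[
 \Nrd g=\N_E(1\otimes g)=\N_1(-\gamma\beta)=\N_1(\Delta g\Delta^{-1}g).
\]

\emph{The nilpotent case.}
Put $L_j=\ker\Delta^j$ and $Q_j=L_j/L_{j-1}$. The two $E$-structures agree
on $Q_j$, and $Q_j$ is free by Lemma~\ref{lem:relevant} and induction. The
map $\Delta$ induces conjugate-linear injections $Q_{j+1}\to Q_j$. Choose a
free complement to the image, and lift it to an $e_1$-stable subspace
$C_j\subset L_j$. As for a Jordan basis,
$V=\bigoplus_j\bigoplus_{i<j}\Delta^iC_j$, and $\dim V=\sum_jj\dim C_j$.
Hence the natural map
\[
 \bigoplus_j(\Lambda/\Lambda\Delta^j)\otimes_{F[e_1]}C_j\longrightarrow V
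\]
is onto. The algebra $\Lambda/\Lambda\Delta^j$ is spanned by the
$\Delta^iF[e_1]$ with $i<j$, so the map is bijective by dimension. Thus a
pair with $\Delta$ nilpotent and all $Q_j$ free is determined up to
isomorphism by the numbers $\dim Q_j$.

Replacing $(e_1,e_2)$ by $(\bar e_2,\bar e_1)$ leaves $\Delta$ unchanged and
keeps the $Q_j$ free. The new pair is therefore isomorphic to the old one.
An isomorphism is a map $y$ satisfying the second and third conditions. It
commutes with $\Delta$, so it preserves each $L_j$.

For $i=1,2$, choose a splitting $\iota_i:\bigoplus_jQ_j\to V$ of the
filtration that commutes with $e_i$, and put $g=\iota_2\iota_1^{-1}$. Then
$ge_1g^{-1}=e_2$. Both $g$ and $ygy^{-1}g$ induce the identity on every
$Q_j$. Since the $Q_j$ are free, $\N_1(ygy^{-1}g)=1=\Nrd g$.
\end{proof}

\subsection{Equivariant distributions}

\begin{proof}[Proof of Theorem~\ref{thm:distributions}]
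By \eqref{eq:norms}, $\chi(\theta(h))=\chi(h)\omega(h)^{-1}$ for $h\in H_E$.
Hence $f\mapsto f^\dagger$ normalizes the $\chi$-twisted action of
$H_E\times H_E$ on test functions. Its square is conjugation by
$u^2\in H_E$, which is part of that action. The action on $G_n$ is algebraic,
hence constructive in every characteristic \cite[\S6.15]{BZ}. By the
Gelfand--Kazhdan theorem \cite[Theorem~6.10]{BZ}, it suffices to prove the
following: if a double coset $\cO=H_EgH_E$ carries a distribution $T\neq0$
satisfying \eqref{eq:equivariance}, then $\theta(\cO)=\cO$ and
$T(f^\dagger)=T(f)$.

Make $D^n$ a pair by setting $e_1=e$ and $e_2=geg^{-1}$. The stabilizer of
$g$ is the automorphism group of this pair. The existence of $T$ forces
$\chi_1\chi_2^{-1}$ to equal a modulus character of the stabilizer. Since
$\chi$ is unitary, both characters are trivial. So the pair is relevant,
and $T=\varphi\,do$, where $do$ is an invariant positive measure on $\cO$
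and $\varphi(h_1xh_2)=\chi(h_1h_2)\varphi(x)$.

After moving $g$ within $gH_E$, we may take $g$ and $y$ as in
Proposition~\ref{prop:swap}. The elements $h_1=ug^{-1}y$ and
$h_2=g^{-1}y^{-1}u^{-1}$ commute with $e$, and
\[
 h_1gh_2=\theta(g),\qquad h_1h_2=u(ygy^{-1}g)^{-1}u^{-1}.
\]
Thus $\theta(\cO)=\cO$ and $\N_E(h_1h_2)=(\Nrd g)^{-1}$. It follows that
$\omega(x)\varphi(\theta(x))=\varphi(x)$ for $x=g$, and then for all
$x\in\cO$ by equivariance. Finally, $\theta$ multiplies $do$ by a positive
constant. This constant is one, because $\theta^2$ preserves $do$.
\end{proof}

\begin{corollary}\label{cor:unitary}
Suppose that $F$ is non-Archimedean and $\chi$ is unitary. Then
$\dim\Hom_{H_E}(\pi,\chi)\leq1$ for every irreducible unitary representation
$\pi$ of $G_n$.
\end{corollary}
\begin{proof}
Assume that the space is nonzero. Complex conjugation then provides a
nonzero $\ell'\in\Hom_{H_E}(\pi^\vee,\chi^{-1})$, which we fix. The vectors
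$\pi(f)\ell'$, for $f\in C_c^\infty(G_n)$, fill out $\pi$. For any nonzero
$\ell\in\Hom_{H_E}(\pi,\chi)$, the distribution $T(f)=\ell(\pi(f)\ell')$
satisfies \eqref{eq:equivariance}. As $\dagger$ reverses convolution,
\[
 \ell\circ\pi(f)=0\iff T(f*f')=0\ \ \forall f'
 \iff T(f'*f^\dagger)=0\ \ \forall f'\iff\pi(f^\dagger)\ell'=0.
\]
So the kernel of the equivariant surjection
$C_c^\infty(G_n)\to\pi^\vee$, $f\mapsto\ell\circ\pi(f)$, does not depend on
$\ell$. By Schur's lemma, $\ell$ is unique up to a scalar.
\end{proof}

\section{Reduction to tempered representations}\label{sec:reduction}

From now on $F$ is again an arbitrary local field. Let $V$ be a free
$E$-space of dimension $n$.

\begin{theorem}\label{thm:reduction}
Let $\chi$ be unitary, and let $\lambda$ be a standard module
\eqref{eq:standard} of $\GL(V)$ that is not tempered. If
$\Hom_{H(V)}(\lambda,\chi)\neq0$, then $t\geq2$,
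$\sigma_t\simeq\sigma_1^\vee\otimes\omega$, and
\[
 \dim\Hom_{H(V)}(\lambda,\chi)\leq
 \dim\Hom_{H(V_2)}(\sigma_2\times\cdots\times\sigma_{t-1},\chi),
\]
where $V_2$ is a free $E$-space of dimension $n-2n_1$.
\end{theorem}
\begin{proof}
Transposition replaces $\chi$ by $\chi^{-1}$ and does not affect the
assertion. We may therefore assume that
\begin{equation}\label{eq:side}
 s_1+s_t>0,\qquad\text{or}\qquad s_1+s_t=0\ \text{ and }\ n_1\geq n_t.
\end{equation}
Since $\lambda$ is not tempered, $s_1>0$. Put $r=n_1$ and
$\lambda'=\sigma_2\times\cdots\times\sigma_t$.

\emph{The first block.}
We apply Lemma~\ref{lem:Bruhat} to $R=H(V)$, acting on the Grassmannian $Y$
of $r$-dimensional subspaces $W\subset V$. If $P$ is the stabilizer of $W$
in $\GL(V)$, the fibre is
\[
 \cE_W=\chi^{-1}\delta_P^{1/2}\otimes\sigma_1\otimes\lambda',
\]
where $\sigma_1$ is a representation of $\GL(W)$ and $\lambda'$ is one of
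$\GL(V/W)$. We have $T_WY=\Hom(W,V/W)$.

Let $W_0=W\cap e^{-1}W$ be the largest $E$-subspace of $W$. If $W_0$ is
free, write $V=W_0\oplus V_1$ as $E$-spaces, and put $W_1=W\cap V_1$. Then
$W_1\oplus eW_1\simeq E\otimes_FW_1$ is a free summand of $V_1$. So the
orbit of $W$ is determined by $\dim W_0$. For dual numbers, the orbit of an
arbitrary $W$ is determined by the relative position of the subspaces
$W\cap\ker e$ and $eW$ of $\ker e$. In particular there are finitely many
orbits.

Suppose that $W_0$ is not free. Then $E$ is the algebra of dual numbers, and
some $w\in W\cap\ker e$ does not lie in $eW$. Write $w=ev$, so that
$v\notin W+\ker e$. Choose a form $\phi$ vanishing on $W+\ker e$, with
$\psi(\Trd\phi(v))\neq1$. The element $1+w\phi\in H(V)$ acts trivially on
$W$, $V/W$, and $T_WY$. But $\chi(1+w\phi)\neq1$ by \eqref{eq:rank-one}.
Hence every $\cD_l(W)$ vanishes.

Suppose that $W_0$ is free of dimension $a>0$. Let $\rho(z)$ act by $z$ on
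$W_0$ and trivially on $V_1$, and put $U=1+\Hom_E(V_1,W_0)$. These stabilize
$W$ and act trivially on $V/W$. Since $W_0$ is injective, $U$ maps onto
$1+\Hom(W_1,W_0)\subset\GL(W)$. The weights of $T_WY$ are $0$ and $-1$. No
nonzero element of $\Hom_E(W_0,V_1)$ preserves $W$, because $W_1$ contains
no nonzero $E$-subspace. So the weight $-1$ part of $T_W$ is
$\Hom_E(W_0,V_1)$. By \eqref{eq:half},
\[
 \delta_W(\rho(z))=\nu(z)^{a(n-a)/2},\qquad\text{while}\qquad
 \delta_P^{1/2}(\rho(z))=\nu(z)^{a(n-r)/2}.
\]
Thus Lemma~\ref{lem:test} applies, with $C=\lambda'$ and $c=a(r-a)/2$.
The inequality \eqref{eq:exponent} reads $as_1\leq0$, which is false.
Again every $\cD_l(W)$ vanishes.

It follows that the open set $\{W_0=0\}$ is nonempty, so $b=n-2r\geq0$ and
$t\geq2$. This set is a single orbit. Fix $W$ in it, and write
$V=(W\oplus eW)\oplus V_2$ as $E$-spaces. Put $V'=V/W=eW\oplus V_2$. The
projection $\Hom_E(V_2,W\oplus eW)\to\Hom(V_2,eW)$ is injective, and so is
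bijective by \eqref{eq:half}. Hence the stabilizer of $W$ acts faithfully
on $V'$ as the group
\[
 R'=\bigl(\GL(W)\times H(V_2)\bigr)\ltimes\bigl(1+\Hom(V_2,eW)\bigr),
\]
where $e$ identifies $W$ with $eW$. On $(g,h)\in\GL(W)\times H(V_2)$, the
character $\chi$ equals $\omega(g)\chi(h)$, and $\chi$ is trivial on the
last factor. Moreover $\delta_P=\delta_{R'}=\nu(g)^b\nu(h)^{-r}$.
Lemma~\ref{lem:Bruhat} now gives an embedding
\begin{equation}\label{eq:first-block}
 \Hom_{H(V)}(\lambda,\chi)\hookrightarrow
 \Hom_{R'}\bigl(\chi^{-1}\delta_{R'}^{-1/2}\otimes\sigma_1\otimes\lambda',
 \C\bigr).
\end{equation}

\emph{The last block.}
Write $\lambda'=\lambda''\times\sigma_t$. We apply Lemma~\ref{lem:Bruhat} to
$R'$, acting on the Grassmannian $Y'$ of subspaces $W'\subset V'$ of
codimension $n_t$. If $P'$ is the stabilizer of $W'$ in $\GL(V')$, the
fibre is
\[
 \chi^{-1}\delta_{R'}^{-1/2}\delta_{P'}^{1/2}
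 \otimes\sigma_1\otimes\lambda''\otimes\sigma_t.
\]
Each orbit contains a point $W'=A\oplus W_2$ with $A\subset eW$ and
$W_2\subset V_2$. It is determined by $\dim A$ and the $H(V_2)$-orbit of
$W_2$, so there are finitely many orbits. Put
\[
 a=\dim A,\qquad a'=r-a,\qquad w=\dim W_2,\qquad w'=b-w,
\]
so that $a'+w'=n_t$. Let $\rho(z)$ be the scalar $z$ in $\GL(W)$, and put
\[
 U=1+\{X\in\Hom(V_2,eW):XW_2\subset A\}.
\]
Conditions (1) and (2) of Lemma~\ref{lem:test} hold for the decompositions
\[
 W=W\oplus0,\qquad W'=A\oplus W_2,\qquad V'/W'=(eW/A)\oplus(V_2/W_2).
\]
The positive weight part of $T_{W'}Y'$ is $\Hom(W_2,eW/A)$, and it lies in
$T_{W'}$. The space $T_{W'}$ has no negative weights. The values of
$\delta_{W'}$, $\delta_{R'}$, and $\delta_{P'}$ at $\rho(z)$ are the powers
of $\nu(z)$ with exponents $-a'w$, $rb$, and $aw'-a'w$. Therefore
\[
 c=-a'w+\tfrac12rb-\tfrac12(aw'-a'w)=\tfrac12(aw+a'w').
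\]
If some $\cD_l(W')$ is nonzero, \eqref{eq:exponent} gives
\[
 0\geq rs_1+a\min\lambda''+a's_t=r(s_1+s_t)+a(\min\lambda''-s_t).
\]
Since $\min\lambda''>s_t$, it follows from \eqref{eq:side} that
$s_1+s_t=0$ and $a=0$. Then $n_t=r+w'\geq r$, and \eqref{eq:side} forces
$w'=0$. So $W'=V_2$.

The orbit of $V_2$ is the open set of complements to $eW$. Its stabilizer is
$\GL(W)\times H(V_2)$, on which $\delta_{P'}=\delta_{W'}=\delta_{R'}^{-1}$.
By Lemma~\ref{lem:Bruhat}, the right side of \eqref{eq:first-block} embeds in
\[
 \Hom_{\GL(W)\times H(V_2)}
 \bigl((\sigma_1\otimes\sigma_t)\boxtimes\lambda'',\omega\boxtimes\chi\bigr).
\]
As $\sigma_1$ and $\sigma_t$ are irreducible, this space is zero unless
$\sigma_t\simeq\sigma_1^\vee\otimes\omega$. In that case it is isomorphic to
$\Hom_{H(V_2)}(\lambda'',\chi)$.
\end{proof}

\section{Theta lifts of standard modules}\label{sec:theta}

Let $V,V'$ be spaces of dimensions $n$ and $m=n+k$, where $k\geq0$. The
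group $\GL(V)\times\GL(V')$ acts on $\Omega=\cS(\Hom(V,V'))$ by
\[
 ((g,g')\phi)(x)=\nu(g)^{m/2}\nu(g')^{-n/2}\phi(g'^{-1}xg).
\]
For a representation $\lambda$ of $\GL(V)$, the coinvariants
$\Theta_m(\lambda)=(\Omega\otimes\lambda)_{\GL(V)}$ form a representation of
$G'=\GL(V')$.

We use two standard facts about coinvariants. The first is Frobenius
reciprocity for compact or Schwartz induction
\cite[\S2]{BZ}, \cite[Theorem~7.5]{ChenSun}:
\begin{equation}\label{eq:Frobenius}
 (\ind_{R_0}^R\sigma)_R\simeq(\sigma\otimes\delta_{R_0}^{-1}\delta_R)_{R_0}.
\end{equation}
For the second, let a vector group $N$ act on $\cS(\cX)$ through
multiplication by $\psi(\langle b,\mu(\cdot)\rangle)$, where
$\mu:\cX\to N^*$ is algebraic and has $0$ as a regular value. Then
restriction gives
\begin{equation}\label{eq:restriction}
 \cS(\cX)_N\simeq\cS(\mu^{-1}(0)).
\end{equation}
This is elementary for non-Archimedean $F$, and follows from
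\cite[Lemma~6.2.2]{AGS} otherwise.

\subsection{Computation of the lift}

\begin{theorem}\label{thm:theta}
If the standard modules $\lambda_\pm$ satisfy \eqref{eq:range}, then
\[
 \Theta_{n+k}(\lambda_+\times\lambda_-)\simeq
 \lambda_+\times\one_k\times\lambda_-.
\]
\end{theorem}
\begin{proof}
Denote the two sides by $\Theta$ and $I$. Write $V=V_+\oplus V_-$, where
$\lambda_\pm$ is a representation of $\GL(V_\pm)$ and $n_\pm=\dim V_\pm$.
Let $P=MN$ be the stabilizer of $V_+$, and put
$\sigma=\lambda_+\otimes\lambda_-$. By \eqref{eq:Frobenius},
$\Theta=(\Omega\otimes\sigma\delta_P^{-1/2})_P$.

Fourier transformation in $\Hom(V_-,V')$ identifies $\Omega$ with
$\cS(\cX)$, where
\[
 \cX=\{(x,y):x\in\Hom(V_+,V'),\ y\in\Hom(V',V_-)\}.
\]
An element $b\in N=\Hom(V_-,V_+)$ now acts by $\psi(-\Trd(yxb))$. After the
twist by $\delta_P^{-1/2}$, the element $(g_+,g_-,g')\in M\times G'$ sends
$\Phi$ to
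\begin{equation}\label{eq:mixed}
 \mu(g_+,g_-)\,\nu(g')^{(n_--n_+)/2}\,\Phi(g'^{-1}xg_+,\,g_-^{-1}yg'),
\end{equation}
where $\mu(g_+,g_-)=\nu(g_+)^{(k+n_+)/2}\nu(g_-)^{-(k+n_-)/2}$.

\emph{The open part.}
Let $\cU\subset\cX$ be the set where $x$ is injective and $y$ is surjective.
On $\cU$ the map $(x,y)\mapsto yx$ is a submersion. By
\eqref{eq:restriction}, $\cS(\cU)_N=\cS(\cO)$, where
$\cO=\cU\cap\{yx=0\}$. The set $\cO$ is a principal $M$-bundle over the
variety of flags $\im x\subset\ker y$ in $V'$, and $G'$ acts transitively on
it. Fix $(x_0,y_0)\in\cO$, and let $P'\subset G'$ be the stabilizer of its
flag. The $M$-coinvariants of $\cS(\cO)\otimes\sigma$ are computed by
integration along the fibres, which sends $\Phi\otimes v$ to
\begin{equation}\label{eq:zeta}
 f_{\Phi,v}(g')=\nu(g')^{(n_+-n_-)/2}\int_M
 \Phi(g'x_0g_+,\,g_-^{-1}y_0g'^{-1})\,\mu(g)\,\sigma(g)v\,dg,
 \qquad g=(g_+,g_-).
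\end{equation}
If $p'\in P'$ has Levi component
$(a_+,a_0,a_-)\in G_{n_+}\times G_k\times G_{n_-}$, a change of variables
gives
\[
 f_{\Phi,v}(g'p')=\nu(p')^{(n_+-n_-)/2}\mu(a_+,a_-)^{-1}
 \sigma(a_+,a_-)^{-1}f_{\Phi,v}(g').
\]
The scalar factor equals $\delta_{P'}(p')^{-1/2}$. Hence
$(\cS(\cU)\otimes\sigma)_P\simeq I$, with $G'$ acting by left translation.
Extension by zero induces a continuous $G'$-map $\alpha:I\to\Theta$.

\emph{The map $\alpha$ is injective.}
Let $K'$ be a maximal compact subgroup of $G'$ with $G'=K'P'$. For
$f^\vee\in I^\vee$ and an arbitrary $\Phi\in\cS(\cX)$, consider
\[
 Z(\Phi\otimes v)=\int_{K'}\int_M
 \Phi(\kappa x_0g_+,\,g_-^{-1}y_0\kappa^{-1})\,\mu(g)\,
 \langle\sigma(g)v,f^\vee(\kappa)\rangle\,dg\,d\kappa.
\]
By \eqref{eq:range},
\[
 \tfrac12(k+n_+)+\min\lambda_+>\tfrac12(n_+-1),\qquad
 \tfrac12(k+n_-)-\max\lambda_->\tfrac12(n_--1).
\]
Apply \eqref{eq:coefficient} and Lemma~\ref{lem:Xi}(b) in the variables
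$g_+$ and $g_-^{-1}$. They show that $Z$ converges absolutely and is
continuous on $\cS(\cX)\otimes\sigma$. It is $P$-invariant, so it defines a
form on $\Theta$. By \eqref{eq:zeta}, $Z\circ\alpha=f^\vee$. Since $I^\vee$
separates the points of $I$, the map $\alpha$ is injective.

\emph{The image of $\alpha$ is dense.}
Suppose that a form $\ell\neq0$ on $\Theta$ vanishes on $\alpha(I)$. Then
\[
 \xi\otimes f\longmapsto\int_{G'}f(g')\,\ell(g'^{-1}\xi)\,dg'
\]
is a nonzero form on $\cS(\cX)\otimes\sigma\otimes\cS(G')$. It is invariant
under $R=M\times G'$, where $G'$ acts on $\cS(G')$ by left translation, and
it vanishes on sections supported in $\cU$. The $R$-orbits on $\cX$ are
determined by the ranks of $x$, $y$, and $yx$. By Lemma~\ref{lem:Bruhat},
$\cD_l(o)\neq0$ for some $l$ and some $o=(x,y)\notin\cU$. Transposition
exchanges the roles of $x$ and $y$, and also the two conditions in
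\eqref{eq:range}. So we may assume that $A=\ker x$ has dimension $a>0$.

Write $V_+=A\oplus A'$. Let $\rho(z)\in\GL(V_+)$ act by $z$ on $A$ and
trivially on $A'$, and put $U=1+\Hom(A',A)$. These fix $o$, and act
trivially on $C=\lambda_-\otimes\cS(G')$. The weights of $T_o\cX$ are $0$
and $-1$, and the weight $-1$ part of $T_o$ is $\Hom(A,\im x)$. Thus
$\delta_o(\rho(z))=\nu(z)^{a(n_+-a)}$. By \eqref{eq:mixed} and
Lemma~\ref{lem:test},
\[
 a(n_+-a)-\tfrac12a(k+n_+)\geq a\bigl(\tfrac12(n_+-a)+\min\lambda_+\bigr).
\]
This says that $\min\lambda_+\leq-(k+a)/2$, which contradicts
\eqref{eq:range}.

For non-Archimedean $F$, we have now shown that $\alpha$ is bijective. For
Archimedean $F$, the $K'$-isotypic components of $I$ are finite-dimensional,
and by density they map onto those of $\Theta$. So $\Theta$ is a
Casselman--Wallach representation, and $\alpha$ is an isomorphism on
Harish-Chandra modules. By the Casselman--Wallach theorem \cite{BK},
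$\alpha$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:commute}
Let $j\geq1$ and $s\in\R$. If every exponent of a standard module $\lambda$
lies in the open interval $(s-\frac{j+1}2,\,s+\frac{j+1}2)$, then
$\nu^s\one_j\times\lambda\simeq\lambda\times\nu^s\one_j$.
\end{corollary}
\begin{proof}
After a twist, $s=0$. Apply Theorem~\ref{thm:theta} with $k=j$, once with
$\lambda=\lambda_-$ and once with $\lambda=\lambda_+$. Both sides are
isomorphic to the same theta lift of $\lambda$.
\end{proof}

\subsection{Transfer of periods}
The following computation is due to Gan \cite{Gan}, and to Geng \cite{Geng}
in the Archimedean case, when $D=F$ and $p=q$. We repeat it in our setting.

\begin{proposition}\label{prop:transfer}
Let $p\leq q$. For every admissible representation $\lambda$ of $G_{p+q}$
of finite length,
\[
 \Hom_{S_q}(\Theta_{2q}(\lambda),\omega\otimes\psi)\simeq
 \Hom_H(\lambda,1\boxtimes\omega).
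\]
\end{proposition}
\begin{proof}
Write $V'=D^q\oplus D^q$. Fourier transformation in the first summand
identifies $\Omega$ with the space of functions $\Phi(y,x)$ in
$\cS(\Hom(D^q,V)\times\Hom(V,D^q))$. The unipotent element of $S_q$ with
entry $b$ acts by $\psi(\Trd(bxy))$. The element $(g,\diag(h,h))$ sends
$\Phi$ to $\Phi(g^{-1}yh,h^{-1}xg)$; the Jacobian cancels the normalizing
characters.

The identity $I_q$ is a regular value of $(y,x)\mapsto xy$. By
\eqref{eq:restriction}, the $\psi$-twisted coinvariants of $\Omega$ under
the unipotent radical of $S_q$ are $\cS(\{xy=I_q\})$. The group
$G_{p+q}\times G_q$ acts transitively on $\{xy=I_q\}$, with stabilizer
\[
 \{(\diag(g_1,g_2),g_2):g_1\in G_p,\ g_2\in G_q\}\simeq H.
\]
Both groups are unimodular, so the result follows from \eqref{eq:Frobenius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Combine Proposition~\ref{prop:transfer} with Theorem~\ref{thm:theta}.
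\end{proof}

\section{From tempered representations to multiplicity one}
\label{sec:conclusion}

\subsection{Quadratic algebras}

\begin{proposition}\label{prop:tempered}
If $\chi$ is unitary and $\tau$ is an irreducible tempered representation
of $G_n$, then $\dim\Hom_{H_E}(\tau,\chi)\leq1$.
\end{proposition}
\begin{proof}
For non-Archimedean $F$, this is Corollary~\ref{cor:unitary}.

Let $F$ be Archimedean, and let $E$ be the algebra of dual numbers.
Theorem~\ref{thm:comparison}, with $p=q$ and $\lambda_+=\tau$, identifies
$\Hom_{H_E}(\tau,\chi)$ with $\Hom_{G_q\times G_q}(\tau,1\boxtimes\omega)$.
This has dimension at most one by \cite[Theorem~1.1]{LX}, which gives that
bound for every irreducible representation and every character when
$D\in\{\R,\C,\HH\}$.

Finally let $E/F=\C/\R$. The pair $(G_n,H_E)$ is then
$(\GL_m(A),\GL_m(\C))$, where $A$ is $\Mat_2(\R)$ or $\HH$. For these
pairs, the main theorem of \cite{Lu23} gives the bound for every irreducible
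representation and every character of $\C^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The character $|\chi|$ of $H_E$ is the restriction of a real power of
$\nu$. After twisting $\lambda$ and $\chi$, we may assume that $\chi$ is
unitary. We argue by induction on $n$, the case $n=0$ being trivial. If
$\lambda$ is tempered, apply Proposition~\ref{prop:tempered}. Otherwise
apply Theorem~\ref{thm:reduction}, noting that
$\sigma_2\times\cdots\times\sigma_{t-1}$ is a standard module of a smaller
group.
\end{proof}

\subsection{Linear periods}
We need one further known result: a product of irreducible tempered
representations of the groups $G_n$ is irreducible and tempered. See
\cite{DKV} for $p$-adic fields, \cite{Badulescu} for positive
characteristic, and \cite{BR} for Archimedean fields.

\begin{lemma}\label{lem:cover}
Let $\lambda$ be a standard module, and let $k\geq0$. There is a
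factorization $\lambda=\lambda_+\times\lambda_-$ satisfying \eqref{eq:range}
such that $\lambda_+\times\one_k\times\lambda_-$ is a quotient of a standard
module.
\end{lemma}
\begin{proof}
For $k=0$, let $\lambda_+$ be the product of the blocks with positive
exponent. Suppose that $k\geq1$, and put $c_j=\frac{k+1}2-j$ for
$1\leq j\leq k$. Group the blocks as
$\lambda=\lambda_0\times\cdots\times\lambda_k$, where the exponents of
$\lambda_0$ exceed $c_1$, those of $\lambda_j$ lie in $(c_{j+1},c_j]$ for
$0<j<k$, and those of $\lambda_k$ are at most $c_k$. Regarding each
$\nu^{c_j}$ as a character of $G_1$, set
\[
 \lambda^\sharp=\lambda_0\times\nu^{c_1}\times\lambda_1\times\cdots\times
 \lambda_{k-1}\times\nu^{c_k}\times\lambda_k.
\]
The exponents in this product are weakly decreasing. Merging blocks of
equal exponent, we see from the result just quoted that $\lambda^\sharp$ is
a standard module.

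Put $Z_j=\nu^{(k-j)/2}\one_j$, so that $Z_1=\nu^{c_1}$ and $Z_k=\one_k$.
Let $0<j<k$. For $Z_j$, the interval in Corollary~\ref{cor:commute} is
$(c_{j+1},\frac{k+1}2)$, and it contains the exponents of $\lambda_j$. Also,
$Z_j\times\nu^{c_{j+1}}$ is the twist by $\nu^{(k-j-1)/2}$ of the space of
densities on a projective space. Integration maps it onto $Z_{j+1}$. Hence
\[
 Z_j\times\lambda_j\times\nu^{c_{j+1}}\simeq
 \lambda_j\times Z_j\times\nu^{c_{j+1}}\twoheadrightarrow
 \lambda_j\times Z_{j+1}.
\]
Applying these maps for $j=1,\ldots,k-1$, we obtain a surjection
\[
 \lambda^\sharp\twoheadrightarrow
 \lambda_0\times\cdots\times\lambda_{k-1}\times\one_k\times\lambda_k.
\]
Take $\lambda_+=\lambda_0\times\cdots\times\lambda_{k-1}$ and
$\lambda_-=\lambda_k$. Then $\min\lambda_+>c_k\geq\max\lambda_-$, which
implies \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
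After conjugating $H$, we may assume that $k=q-p\geq0$. After twisting
$\lambda$ by a character of $G$, we may assume that $\eta=1\boxtimes\omega$.
Choose $\lambda_\pm$ as in Lemma~\ref{lem:cover}, and let $\lambda^\sharp$
be a standard module of $G_{2q}$ that maps onto
$\lambda_+\times\one_k\times\lambda_-$. By Theorem~\ref{thm:comparison},
\[
 \Hom_H(\lambda,\eta)\simeq
 \Hom_{S_q}(\lambda_+\times\one_k\times\lambda_-,\omega\otimes\psi)
 \hookrightarrow\Hom_{S_q}(\lambda^\sharp,\omega\otimes\psi).
\]
The last space has dimension at most one by Theorem~\ref{thm:quadratic},
and \eqref{eq:main} follows. If $\pi$ is an irreducible quotient of
$\lambda$, then $\Hom_H(\pi,\eta)$ embeds in $\Hom_H(\lambda,\eta)$.
\end{proof}

\end{document}
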